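# Optimal Green–Kubo Readout and Polynomial-Cost Propagators for Koopman–von Neumann Molecular Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watanabe *et al.* recently expressed Green–Kubo transport coefficients through quantum phase estimation (QPE) on Koopman–von Neumann (KvN) molecular dynamics. Their Nosé–Hoover propagator needs a number of gates exponential in the momentum register size, and their readout takes of order $K^{3/2}/\epsilon$ propagator steps for a window of $K$ steps and accuracy $\epsilon$. We improve both costs. We construct a KvN propagator for smooth compressible flows that has no Trotter error. For NVE and Nosé–Hoover NVT dynamics in trigonometric-polynomial potentials, its gate count is polynomial in the system size, the evolution time and the logarithm of the inverse error. We then nest amplitude amplification inside QPE. For correlation time $M\le K/2$, this readout uses $O(K/\epsilon)$ propagator steps and $O(\sqrt{K/M}/\epsilon)$ state preparations. We prove that both counts are optimal up to constant factors in the black-box model, and that classical algorithms need $\Omega(K/\epsilon^2)$ steps. For the $t^{-3/2}$ decay characteristic of three-dimensional fluids, the optimal quantum cost is $\Theta(\epsilon^{-3})$. The earlier readout costs $O(\epsilon^{-4})$, and classical methods need $\Omega(\epsilon^{-4})$. As in the earlier work, preparation of the flux-excited state is treated as an oracle.

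## I. Introduction

Diffusion constants and viscosities are among the main outputs of molecular dynamics (MD). The Green–Kubo relations give them as time integrals of equilibrium correlation functions [1]. The integral must extend until the correlation has decayed, and it must be averaged over many trajectories. The first requirement is severe in three-dimensional fluids, where the velocity autocorrelation decays only as $t^{-3/2}$ [2].

The KvN representation turns classical Liouville dynamics into unitary evolution and has become a common starting point for quantum algorithms [3–5]. Watanabe *et al.* [6] applied it to transport. They showed that QPE on a flux-excited state returns a Bartlett-windowed Green–Kubo integral through its bin-zero probability $P_0$. They estimated $P_0$ by amplitude estimation and gave circuits for NVE and Nosé–Hoover NVT dynamics.

Two obstacles remain in that approach. One is the propagator. The thermostat friction is a momentum dilation, which costs $O(n_\xi n_p2^{n_p})$ gates in Ref. [6] for $n_p$ momentum and $n_\xi$ thermostat qubits. A polynomial-cost implementation was left open there, and grid convergence was assessed numerically. The same dilation appears in the Langevin circuit of Ref. [7]. Methods that simulate a discretized generator have costs polynomial in the inverse grid spacing or the inverse error [5,8].

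The other obstacle is the readout. For a window of $K$ steps, $P_0$ is of order $1/K$. Relative accuracy $\epsilon$ then takes of order $\sqrt K/\epsilon$ QPE runs of $K$ steps each. The square-root-kernel readout of Liu *et al.* [9] has the same scaling on a continuous spectrum. Their tight bound for windowed values concerns additive error in the analogue of $P_0$, whereas a transport coefficient is proportional to $KP_0$.

This paper has three main results. First, we give a KvN propagator of polynomial cost, with a proven error bound that includes the Nosé–Hoover case (Theorem 1 and Corollary 1). Second, we reduce the readout to $O(K/\epsilon)$ steps, with no logarithmic factor (Theorem 2). Third, we prove matching quantum lower bounds and a classical lower bound of $\Omega(K/\epsilon^2)$ (Theorem 3). Theorem 4 combines the propagator and the readout into a total gate count.

The constructions build on known ideas. Spreading a grid point into a second register and then erasing the first is the resampling method of Kitaev and Webb [10]. We perform the erasure by amplitude amplification, which handles nonlinear flows without evaluating a Jacobian. Nested amplification is due to Aaronson and Ambainis [11] and underlies variable-time amplification and estimation [12–15]. We give a schedule for the QPE filters under which the estimation has no logarithmic overhead. The flat-top window is that of Politis and Romano [16].

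Quantum mean estimation [17,18] on classical trajectories offers another route to $O(K/\epsilon)$ steps, but it requires a fourth-moment bound on the time-integrated flux. Our readout needs no such bound and works for an arbitrary unitary. Theorem 3 shows that access to trajectories cannot improve on it in the worst case.

## II. Formulation of KvN-MD and the Readout Problem

This section fixes the dynamics and defines the estimation problem.

### A. KvN Evolution with a Nosé–Hoover Thermostat

We set the masses and the temperature to one and take $N_f$ coordinates of period $2\pi$. The Nosé–Hoover equations [19] are

$$
\dot q=p,\qquad \dot p=-\nabla V(q)-\xi p,\qquad \dot\xi=(p\cdot p-N_f)/Q. \tag{1}
$$

They preserve the probability density $\varrho\propto e^{-G}$, where $G=p\cdot p/2+V+Q\xi^2/2$. NVE dynamics with canonical initial conditions is obtained by omitting $\xi$.

Write either system as $\dot z=f(z)$ in dimension $d$, with flow $\Phi_t$. The KvN evolution is the unitary group

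$$
(W_t\psi)(z)=\psi(\Phi_{-t}z)\,[\det D\Phi_{-t}(z)]^{1/2}. \tag{2}
$$

For a flux $J$ with equilibrium autocorrelation $C(t)$, the flux-excited state is $\alpha=J\sqrt{\varrho/C(0)}$. Invariance of $\varrho$ gives

$$
c(t)\equiv\frac{C(t)}{C(0)}=\langle\alpha|W_t|\alpha\rangle,\qquad D=C(0)\int_0^\infty c(t)\,dt. \tag{3}
$$

For diffusion, $J=p_1$ and $C(0)=1$.

### B. Query Model

Let $U$ be a one-step propagator, and let the oracle $A$ prepare $|\alpha\rangle=A|0\rangle$. An algorithm may call controlled $U^{\pm1}$ and $A^{\pm1}$. Define

$$
c_s=\mathrm{Re}\langle\alpha|U^s|\alpha\rangle,\qquad S=\sum_{s\in\mathbb Z}c_s .
$$

For $U=W_{\Delta t}$, the quantity $C(0)\Delta t\,S/2$ is the trapezoidal-rule value of $D$.

**Readout problem.** Given $M\ge1$, an integer $K\ge1$ and $0<\epsilon<1$ such that

$$
\sum_s|c_s|\le M,\qquad \sum_{|s|>K}|c_s|\le\frac{\epsilon M}{2}, \tag{4}
$$

estimate $S$ within $\epsilon M$, with probability at least $2/3$.

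Thus $M$ bounds the correlation time in steps, and $K$ is the cutoff required by the accuracy. When $S$ is comparable to $M$, the parameter $\epsilon$ is a relative error. Condition (4) refers to the continuum dynamics, since a finite grid has recurrences. Our algorithm depends only on the lags $|s|<4K$.

## III. Quantum Circuit Implementation

Here we construct a circuit for one step of Eq. (2). It moves amplitude along the classical flow and does not discretize the generator. Gates are arbitrary one- and two-qubit unitaries.

### A. Grid Registers

Each nonperiodic axis is truncated to $[-R,R)$, where $R/\pi\ge1$ is a power of two. Call the resulting box $\Omega$ and its volume $\mathcal V\le(2R)^d$. Let $\Omega_j$ be the set of points at distance at least $j$ from the nonperiodic faces.

The grid $\Gamma$ has spacing $h=2R/2^n$ on every axis, so each axis uses at most $n$ qubits. Distances are measured in the maximum norm, and derivatives in the norms it induces. We write

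$$
|\psi\rangle_h=h^{d/2}\sum_{z\in\Gamma}\psi(z)|z\rangle,\qquad \|\psi\|_*=\sup|\psi|+\mathrm{Lip}(\psi).
$$

Assume that $f$ is $C^2$ and that $|f|$, $\|Df\|$ and $\|D^2f\|$ are at most $\Lambda$ on $\Omega$, with $\Lambda\ge1$. A *step* is an evolution for a time $0<\Delta t\le1/(4d\Lambda)$, and we put $\Psi=\Phi_{\Delta t}$.

The dynamics enters through maps $\varphi^\pm:\Gamma\to\Gamma$ satisfying

$$
|\varphi^\pm(z)-\Psi^{\pm1}(z)|\le h\qquad(z\in\Gamma\cap\Omega_1). \tag{5}
$$

Let $\mathcal C$ bound the size of Boolean circuits computing these maps. They can be evaluated reversibly with $O(\mathcal C)$ gates [20].

### B. One-Step Propagator

Put $\sigma=\sqrt h$. Let $X$ and $X'$ be the sets of grid displacements of norm at most $\sigma$ and $(1+1/d)\sigma$, respectively. For $z'\in\Gamma\cap\Omega_2$, define

$$
Y(z')=\{z\in\Gamma\cap\Omega_1:\ z'-\varphi^+(z)\in X\}. \tag{6}
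$$

The circuit $\tilde U$ acts on the system register and a second register of the same size, initially zero.

1. **Spread.** Prepare the uniform superposition over $X$ in the second register, and add $\varphi^+(z)$ to it.
2. **Erase.** Controlled on the value $z'$ of the second register, apply to the first register the inverse of a circuit preparing the uniform superposition $|Y(z')\rangle$.
3. **Swap** the two registers.

After spreading, the first register is supported on $Y(z')$, where a Lipschitz wave function is almost constant. It can therefore be erased. The amplitude left on $z'$ is multiplied by $\sqrt{|Y(z')|/|X|}$, and this ratio supplies the Jacobian factor in Eq. (2).

It remains to prepare $|Y(z')\rangle$. Appendix A shows that $Y(z')$ lies in the cube $\varphi^-(z')+X'$ and fills more than $1/9$ of it. We prepare the uniform superposition over that cube and mark membership in $Y(z')$ by evaluating $\varphi^+$.

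We then apply fixed-point amplitude amplification (Theorem 27 of Ref. [21]). If the marked amplitude exceeds a known $a>0$, this procedure prepares the normalized marked state to norm error $\eta$ in $O(a^{-1}\log(1/\eta))$ rounds. Its rotation angles depend only on $a$ and $\eta$, so it can be applied coherently for all $z'$. We take $a=1/3$ and $\eta=\sigma$.

A uniform superposition over an interval of known length takes $O(n)$ gates, using Hadamards, a comparator and one exact amplification round [22]. Each of the $O(n)$ rounds therefore costs $O(\mathcal C+dn)$ gates. One step, controlled or not, costs

$$
O\big(n(\mathcal C+dn)\big)\ \text{gates}. \tag{7}
$$

**Lemma 1.** *Let $\sigma\le1/(100d)$, and let $\psi$ be Lipschitz and supported in $\Omega_3$. With an absolute implied constant,*

$$
\big\|\tilde U|\psi\rangle_h|0\rangle-|W_{\Delta t}\psi\rangle_h|0\rangle\big\|=O\big(d\sigma\sqrt{\mathcal V}\,\|\psi\|_*\big). \tag{8}
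$$

*Moreover, $\|W_{\Delta t}\psi\|_*\le2\|\psi\|_*$.*

Here $|0\rangle$ denotes all work qubits. The proof is in Appendix A.

## IV. Dynamical Correlations

We now bound the error accumulated over many steps and apply the result to Eq. (1).

### A. Finite-Grid Error

**Theorem 1.** *Let $\tilde U_1,\dots,\tilde U_m$ be step circuits of total duration $t$. Let $\psi$ be Lipschitz, and suppose that trajectories starting in its support remain in $\Omega_3$ up to time $t$. For $0<\delta<1$, a register size*

$$
n=O\big(m+d\log R+\log(2+\|\psi\|_*/\delta)\big) \tag{9}
$$

*suffices for*

$$
\big\|\tilde U_m\cdots\tilde U_1|\psi\rangle_h|0\rangle-|W_t\psi\rangle_h|0\rangle\big\|\le\delta .
$$

*The circuit has $O(mn(\mathcal C+dn))$ gates. Any duration $t$ can be reached with $m=\lceil4d\Lambda t\rceil$.*

*Proof.* After $i$ exact steps, the wave function is supported in $\Omega_3$ and has $*$-norm at most $2^i\|\psi\|_*$. Apply Eq. (8) to each of these exact states. Since the circuits are unitary, the errors add, and their sum is $O(2^md\sigma\sqrt{\mathcal V}\|\psi\|_*)$. Substituting $\sigma=\sqrt{2R}\,2^{-n/2}$ gives Eq. (9). The gate count follows from Eq. (7). ∎

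Chaotic stretching may create exponentially fine structure in the wave function. Equation (9) pays for this with a number of qubits linear in time, and Eq. (7) makes such registers affordable.

### B. NVE and NVT Correlation Functions

Consider a real trigonometric polynomial

$$
V(q)=\sum_{\mathbf k}v_{\mathbf k}e^{i\mathbf k\cdot q}.
$$

This class contains the benchmark potentials of Ref. [6]. Let $\mathcal N\ge2$ bound $N_f$, $Q$, $1/Q$, the number of modes, $\max|\mathbf k|_1$, $\sum|v_{\mathbf k}|$ and the bit length of the input parameters. We take $J=p_1$. As in Ref. [6], the oracle $A$ prepares the normalized grid state proportional to $|\alpha\rangle_h$.

**Corollary 1.** *For NVE or NVT dynamics, $\tau\ge1$ and $0<\delta<1/2$, one can choose*

$$
R\le\mathrm{poly}(\mathcal N)\big(\tau+\sqrt{\log(1/\delta)}\big),\qquad \Lambda\le\mathrm{poly}(\mathcal N)R^2,\qquad \mathcal C=\mathrm{poly}(\mathcal N,n)
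$$

*with the following property. Let $\mathcal U$ and $\mathcal U'$ be sequences of at most $m$ steps, with durations $t,t'\le\tau$. A register size $n=O(m+\mathcal N\log R+\log(1/\delta))$ suffices for*

$$
\big|\langle0|A^\dagger\,\mathcal U'^\dagger\mathcal U\,A|0\rangle-c(t-t')\big|\le\delta. \tag{10}
$$

The proof is in Appendix B. With $m=\lceil4d\Lambda\tau\rceil$, the whole NVT evolution takes $\mathrm{poly}(\mathcal N,\tau,\log(1/\delta))$ gates. For a fixed system and a fixed $\tau$, one has $n=O(\log(1/\delta))$. Reference [6] inferred this qubit scaling from numerical fits. For the present circuit it is proved, relative to the exact continuous-time correlation function.

## V. QPE Bin-Zero Readout with Nested Amplitude Amplification

This section solves the readout problem for an arbitrary unitary $U$.

### A. Filter Stages and the Flat-Top Window

For the bin-zero outcome, the inverse Fourier transform in QPE can be replaced by Hadamard gates. QPE then splits into stages labelled $k=1,2,4,\dots$. Stage $k$ applies a Hadamard, a controlled $U^k$ and another Hadamard, using a fresh ancilla. When that ancilla is zero, the system is multiplied by $(1+U^k)/2$.

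After the stages below $k$, the component with all ancillas zero is

$$
|v_k\rangle=\frac1k\sum_{r=0}^{k-1}U^r|\alpha\rangle .
$$

Expanding $P_0(k)=\|v_k\|^2$ gives the Bartlett identity of Ref. [6],

$$
B(k)\equiv kP_0(k)=\sum_{|s|<k}\Big(1-\frac{|s|}{k}\Big)c_s. \tag{11}
$$

The combination $2B(2k)-B(k)$ gives weight one to every $|s|\le k$, and a weight in $[0,1]$ to every other lag. Hence

$$
|2B(2k)-B(k)-S|\le\sum_{|s|>k}|c_s|. \tag{12}
$$

It is therefore enough to estimate two Bartlett sums.

Equations (4) and (11) imply $P_0(k)\le M/k$. The long stages thus act on a state whose useful component is already small. We save steps by amplifying that component before those stages are applied.

### B. Nested Circuit

**Proposition 1.** *Let $K$ be a power of two and $M\ge1$. Suppose that $P_0(k)\le M/k$ for every power of two $k\le K$. For $0<\epsilon<1$, one can estimate $B(K)$ within $\epsilon M$, with probability at least $5/6$, using $O(K/\epsilon)$ calls to $U^{\pm1}$ and $O((1+\sqrt{K/M})/\epsilon)$ calls to $A^{\pm1}$.*

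We prove this in the present subsection and the next. Let $L$ be the largest nonnegative integer with $3^L\le\frac12\sqrt{K/M}$, or let $L=0$ if there is none. In either case,

$$
3^L>\tfrac16\sqrt{K/M}. \tag{13}
$$

For $0\le\ell\le L$, set $K_\ell=4^{\ell-L}K$. These are integer powers of two, because $4^L\le9^L\le K$.

Define circuits $A_\ell$ recursively, calling the subspace with all stage ancillas zero *good*.

- $A_0$ consists of $A$ and the stages below $K_0$.
- $A_{\ell+1}$ consists of $A_\ell$, one Grover iteration for $A_\ell$, and the two stages $K_\ell$ and $2K_\ell$.

A Grover iteration changes a good amplitude $a=\sin\theta$ into $\sin3\theta=(3-4a^2)a$ and preserves the direction of the good component [22]. The two new stages do not act on the earlier ancillas. By induction, the good component of $A_\ell|0\rangle$ is $\gamma_\ell|v_{K_\ell}\rangle$, where

$$
\gamma_0=1,\qquad \gamma_{\ell+1}=(3-4a_\ell^2)\gamma_\ell,\qquad a_\ell=\gamma_\ell\sqrt{P_0(K_\ell)}. \tag{14}
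$$

We claim that $0<\gamma_\ell\le3^\ell$. If this holds for some $\ell<L$, then

$$
a_\ell\le3^\ell\sqrt{M/K_\ell}=\Big(\frac23\Big)^{L-\ell}3^L\sqrt{M/K}\le\frac12\Big(\frac23\Big)^{L-\ell}. \tag{15}
$$

In particular $a_\ell\le1/3$. The factor $3-4a_\ell^2$ then lies in $[23/9,3]$, which completes the induction.

Equation (15) gives $\sum_{\ell<L}a_\ell^2\le1/5$. Combining this with Eq. (13), we obtain

$$
\gamma_L\ge3^L\Big(1-\frac43\sum_{\ell<L}a_\ell^2\Big)\ge\frac{3^L}{2},\qquad \frac{K}{\gamma_L^2}\le144M. \tag{16}
$$

### C. Statistical Error and Query Count

Equation (14) gives the exact reconstruction formula

$$
B(K)=\frac{Ka_L^2}{\gamma_L^2},\qquad \gamma_L=\prod_{\ell<L}(3-4a_\ell^2). \tag{17}
$$

Amplitude estimation returns an amplitude within $\delta$, with probability at least $8/\pi^2$, using $O(1/\delta)$ calls to the circuit and its inverse [22]. We estimate every $a_\ell$ to the same accuracy $\delta\le1/8$. At level $\ell$ we take the median of $O(L-\ell+1)$ repetitions, so that the failure probability is at most $2^{\ell-L}/12$. All estimates are then accurate with probability at least $5/6$.

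For $\ell<L$, clip the estimate $\hat a_\ell$ to the interval between zero and the bound in Eq. (15). Clipping does not increase its error. Let $\hat\gamma_L$ and $\hat B$ be the values obtained from Eq. (17). The clipped values also satisfy Eq. (16).

On the clipping interval,

$$
\Big|\frac{d}{da}\ln(3-4a^2)\Big|\le4a\le2\Big(\frac23\Big)^{L-\ell}.
$$

Summing over the levels gives $|\ln(\hat\gamma_L/\gamma_L)|\le4\delta$. Therefore

$$
|\hat B-B(K)|\le\frac{K}{\hat\gamma_L^2}|\hat a_L^2-a_L^2|+B(K)\Big|\frac{\gamma_L^2}{\hat\gamma_L^2}-1\Big|\le288M\delta+16M\delta. \tag{18}
$$

We take $\delta=\epsilon/304$.

Let $u_\ell$ count the calls to $U^{\pm1}$ in $A_\ell$. Then $u_0=K_0-1$ and $u_{\ell+1}=3u_\ell+3K_\ell$, so $u_\ell\le3K_\ell$ by induction. The circuit $A_\ell$ calls $A^{\pm1}$ exactly $3^\ell$ times. The totals are

$$
N_U=O\Big(\frac1\epsilon\sum_{\ell=0}^L(L-\ell+1)K_\ell\Big)=O\Big(\frac K\epsilon\Big),
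$$

$$
N_A=O\Big(\frac1\epsilon\sum_{\ell=0}^L(L-\ell+1)3^\ell\Big)=O\Big(\frac{3^L}{\epsilon}\Big).
$$

This proves Proposition 1. ∎

**Theorem 2.** *The readout problem can be solved with*

$$
N_U=O(K/\epsilon),\qquad N_A=O\big((1+\sqrt{K/M})/\epsilon\big). \tag{19}
$$

*Proof.* Let $K'$ be the least power of two with $K'\ge K$. Estimate $B(K')$ and $B(2K')$ within $\epsilon M/6$ each, and return $2\hat B(2K')-\hat B(K')$. With probability at least $2/3$, the statistical error is at most $\epsilon M/2$. By Eqs. (4) and (12), the bias is also at most $\epsilon M/2$. ∎

## VI. Quantum and Classical Lower Bounds

We next show that neither count in Eq. (19) can be reduced. The step bound holds even when the algorithm can follow individual classical trajectories.

**Theorem 3.** *Let $M\ge2$, $K\ge2M$ and $\epsilon\le1/20$. The readout problem has the following worst-case lower bounds.*

1. *A quantum algorithm needs $\Omega(K/\epsilon)$ steps. This holds even if $A$ is free, $U$ comes from an invertible measure-preserving map that can be evaluated in superposition, and the flux is a known bounded function.*
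2. *A classical randomized algorithm needs $\Omega(K/\epsilon^2)$ evaluations of such a map, even with free equilibrium samples.*
3. *A quantum algorithm needs $\Omega(\sqrt{K/M}/\epsilon)$ calls to $A^{\pm1}$, even if $U$ is known.*

### A. A System with a Delayed Echo

Set

$$
w=\lfloor M/2\rfloor,\qquad r=\Big\lfloor\frac{K-w}{2w}\Big\rfloor,\qquad T=wr .
$$

Then $w\ge M/4$, $T\ge w$, $T\ge3K/16$ and $2T+w\le K$.

The unknown input is a table of signs $x_{i,t}$, with $1\le i\le I$ and $0\le t<T$. Define the row parities and their mean,

$$
b_i=\prod_tx_{i,t},\qquad \mu=\frac1I\sum_ib_i .
$$

A phase-space point consists of a clock $t\in\{0,\dots,3T-1\}$ and a two-sided infinite tape. Each tape cell holds a row index $i$ and a sign vector $u\in\{\pm1\}^r$. The equilibrium measure is the uniform product measure.

One step advances the clock cyclically. If $T\le t<2T$, it also multiplies the vector $u$ in the current cell by $x_{i,t-T}$. When the clock returns to zero, the tape shifts by one cell. This map is invertible and measure preserving, and evaluating it or its inverse takes $O(1)$ table queries.

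The flux is read from the current cell:

$$
J=\begin{cases}u_{\lfloor t/w\rfloor},&0\le t<T,\\ 0,&T\le t<2T,\\ u_{\lfloor(t-2T)/w\rfloor},&2T\le t<3T.\end{cases} \tag{20}
$$

The system displays a random pattern, pauses, and replays the pattern multiplied by $b_i$. Neither the measure nor $J$ depends on the table, so state preparation needs no table queries.

Two flux values are correlated only if they come from the same component of $u$ in the same cell. Put $\Delta(s)=\max(0,1-|s|/w)$ and take $s\ge0$. Pairs within one display of a component contribute $\frac23\Delta(s)$ to the autocorrelation. Pairs linking a display to its replay contribute $\frac\mu3\Delta(s-2T)$. Since $C(0)=2/3$,

$$
c_s=\Delta(s)+\frac\mu2\big[\Delta(s-2T)+\Delta(s+2T)\big]. \tag{21}
$$

Thus $S=w(1+\mu)$, $\sum_s|c_s|\le2w\le M$, and $c_s=0$ for $|s|\ge K$. Every table satisfies Eq. (4). Because $w\ge M/4$, a solution of the readout problem distinguishes values of $\mu$ that differ by more than $8\epsilon$.

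### B. Number of Propagator Steps

*Proof of part 1.* Take $I=2\lfloor1/(10\epsilon)\rfloor$, so that $10\epsilon\le2/I\le20\epsilon$. The algorithm must distinguish tables with $\mu=0$ from tables with $\mu=2/I$.

We use the following case of the adversary bound [23]. Suppose that every input in each of two sets can be turned into an input in the other set by at least $m$ different single-bit flips. Then distinguishing the sets takes $\Omega(m)$ quantum queries.

If $\mu=0$, flipping any entry of a row with $b_i=-1$ gives $\mu=2/I$. If $\mu=2/I$, flipping any entry of a row with $b_i=1$ gives $\mu=0$. Hence $m=IT/2=\Omega(K/\epsilon)$. ∎

*Proof of part 2.* Draw the parities $b_i$ independently with mean $\mu_0\in\{0,10\epsilon\}$, and draw each row uniformly given its parity. Choose $I$ large enough that $|\mu-\mu_0|\le\epsilon/2$ with probability at least $0.99$. The algorithm then identifies $\mu_0$ with probability at least $0.65$.

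Any $T-1$ entries of a row are uniform and independent of its parity. We can therefore answer each new query with a fair sign, unless it reads the last unread entry of a row. Only in that case do we need a fresh sample of $b_i$. Consequently, $N$ queries can be simulated with at most $N/T$ samples.

The relative entropy per sample between the two hypotheses is at most $(10\epsilon)^2$. Pinsker's inequality gives $N/T=\Omega(\epsilon^{-2})$. ∎

### C. Number of State Preparations

*Proof of part 3.* Let $U$ be the shift on $\ell^2(\mathbb Z)$. Put $\eta=8\epsilon\le0.4$ and $\sin\theta=\eta\sqrt{w/T}$, and define

$$
\alpha_0=w^{-1/2}\mathbf 1_{[0,w)},\qquad \alpha_1=\cos\theta\,\alpha_0+\sin\theta\,T^{-1/2}\mathbf 1_{[w,w+T)} .
$$

Both states have nonnegative correlations that vanish for $|s|\ge K$. For each of them, $S=(\sum_t\alpha(t))^2$. The two values are $S_0=w$ and $S_1=w(\cos\theta+\eta)^2\le1.96w\le M$, so Eq. (4) holds.

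Since $\cos\theta\ge1-\eta^2$, we have $S_1-S_0\ge1.2\eta w>2\epsilon M$. The algorithm must therefore distinguish the two states.

Choose preparation oracles that differ by the rotation through $\theta$ in the plane of these states. Their distance in operator norm is at most $\theta$. Replacing the oracle calls one at a time changes the final state by at most $N_A\theta$ [24]. Hence $N_A=\Omega(1/\theta)=\Omega(\sqrt{K/M}/\epsilon)$. ∎

## VII. Resource Analysis

This section converts the query bounds into costs for specific decay laws and then counts gates.

### A. Dependence on the Correlation Tail

Suppose that $M\ge2$, $\sum_s|c_s|\le M$ and

$$
\sum_{|s|>k}|c_s|\le M\min\{1,g(k)\}\quad\text{for all }k\ge1,
$$

where $g(k)=e^{1-k/M}$ or $g(k)=(M/k)^\nu$ with fixed $\nu>0$. Theorem 2 applies with the least $K$ for which $g(K)\le\epsilon/2$.

The lower bounds also hold within these classes. The hard instances of Sec. VI B have $|\mu|\le20\epsilon$, apart from the exceptional event allowed in part 2. By Eq. (21), their tail is at most $10\epsilon M$ for $k\ge w$ and vanishes for $k\ge K$. For $k<w$ we have $g(k)\ge1$. The instances therefore belong to the class whenever $g(K)\ge10\epsilon$.

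As $\epsilon\to0$, both choices of $K$ have the same order: $M\log(1/\epsilon)$ in the exponential case and $M\epsilon^{-1/\nu}$ in the power-law case. This gives Table I.

**Table I. Propagator steps for error $\epsilon M$, in units of $M$.**

| Tail | Any classical method | QPE and amplitude estimation [6] | Nested readout |
|---|---|---|---|
| Exponential | $\Omega(\epsilon^{-2}\log(1/\epsilon))$ | $O(\epsilon^{-1}\log^{3/2}(1/\epsilon))$ | $\Theta(\epsilon^{-1}\log(1/\epsilon))$ |
| $c_s\sim s^{-1-\nu}$ | $\Omega(\epsilon^{-2-1/\nu})$ | $O(\epsilon^{-1-3/(2\nu)})$ | $\Theta(\epsilon^{-1-1/\nu})$ |
| $c_s\sim s^{-3/2}$ | $\Omega(\epsilon^{-4})$ | $O(\epsilon^{-4})$ | $\Theta(\epsilon^{-3})$ |

The entries for Ref. [6] count $O(\sqrt{K/M}/\epsilon)$ QPE runs of $K$ steps. They credit its $1/K$ extrapolation with the full accuracy of Eq. (12). Even so, that readout has the classical exponent for the $t^{-3/2}$ tail. The nested readout improves on both by a factor of $1/\epsilon$.

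### B. Total Gate Count

For the systems of Sec. IV B, define the continuous-time flat-top integral

$$
D_\tau=\int_0^{2\tau}\min\{1,\,2-t/\tau\}\,c(t)\,dt. \tag{22}
$$

If $c$ is integrable, then $|D-D_\tau|\le\int_\tau^\infty|c|\,dt$.

**Theorem 4.** *Let $\tau\ge1$, and let $t_c\in[1,2\tau]$ be a known bound on $\int_0^{2\tau}|c|\,dt$. For NVE or NVT dynamics and $0<\epsilon<1/2$, one can estimate $D_\tau$ within $\epsilon t_c$, with probability at least $2/3$, using*

$$
O\big((1+\sqrt{\tau/t_c})/\epsilon\big)\ \text{calls to }A^{\pm1}\quad\text{and}\quad\epsilon^{-1}\,\mathrm{poly}\big(\mathcal N,\tau,\log(1/\epsilon)\big)\ \text{other gates}.
$$

*The choice $t_c=2\tau$ is always valid, so no decay or ergodicity assumption is needed.*

*Proof.* Write

$$
D_{\rm Bart}(t)=\int_0^t(1-t'/t)\,c(t')\,dt',\qquad D_\tau=2D_{\rm Bart}(2\tau)-D_{\rm Bart}(\tau).
$$

Take $\delta$ to be a sufficiently small constant multiple of $\epsilon/\tau$, and choose $R$ and $\Lambda$ from Corollary 1 with horizon $2\tau$. Let $K$ be the least power of two with $\Delta t=\tau/K\le1/(4d\Lambda)$.

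Immediately after $A$, insert $b$ further stages that evolve for times $\Delta t/2,\dots,\Delta t/2^b$. Each uses one step circuit. A window of $k$ steps now averages the evolution over a time grid of spacing $\Delta t/2^b$. Choose $n$ from Corollary 1 with $m=2K+b$.

The bin-zero probability is an average of inner products of the form (10). Also,

$$
|c'(t)|\le\|\dot p_1\|_{L^2(\varrho)}\le\mathrm{poly}(\mathcal N).
$$

With $b=O(\log(\mathcal N/\delta))$, the discrete time average therefore equals the continuous one within $\delta$. For every power of two $k\le2K$, the actual circuit satisfies

$$
P_0(k)=\frac{2D_{\rm Bart}(k\Delta t)}{k\Delta t}+O(\delta)\le\frac Mk,\qquad M=\frac{4t_c}{\Delta t}. \tag{23}
$$

The proof of Proposition 1 uses only this bound and the costs of the stages. It applies unchanged with the extra stages included in $A_0$.

Estimate $KP_0(K)$ and $2KP_0(2K)$ within $\epsilon M/12$ each, multiply them by $\Delta t/2$, and form the flat-top combination. The statistical error is at most $\epsilon t_c/2$. The remaining error is $O(\tau\delta)\le\epsilon t_c/2$.

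The number of calls to $A^{\pm1}$ is as stated, because $K/M=\tau/(4t_c)$. The number of step circuits is $O(K/\epsilon+bN_A)$. Finally, $K$, $b$, the cost (7) and the cost of each reflection are all polynomial in $\mathcal N$, $\tau$ and $\log(1/\epsilon)$. ∎

A gate bound of the form $\epsilon^{-1}$ times a polynomial also follows from mean estimation on classical trajectories. Theorem 4 obtains it with the KvN propagator, while keeping the state-preparation count of Theorem 2.

## VIII. Conclusion and Outlook

We have given a polynomial-cost KvN propagator for Nosé–Hoover dynamics, with a proven finite-grid error. This answers the implementation question raised in Ref. [6]. We have also determined the black-box cost of Green–Kubo readout. It is $\Theta(K/\epsilon)$ propagator steps and $\Theta(\sqrt{K/M}/\epsilon)$ state preparations, and one algorithm attains both.

These results have three limitations. The cost of preparing the flux-excited state is not included. The lower bounds concern general black-box dynamics, so a particular force field may admit faster methods. The gate bounds are asymptotic, and the optimality statement counts steps rather than gates. We have not simulated the circuits, and the split-operator construction of Ref. [6] may be cheaper for small registers.

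Two questions follow naturally. One is whether Theorem 3 extends to force queries for smooth Hamiltonian systems. The other is whether mixing allows the register size to grow more slowly with time than the worst-case bound (9).

## Appendix A: Derivation of the One-Step Error

We prove Lemma 1 and the filling fraction used in Sec. III B. All local sets below have diameter less than one, so periodic coordinates can be treated in a single chart.

**Flow estimates.** A step moves a point of $\Omega_1$ by at most $1/4$. The first and second variational equations give, on $\Omega_1$,

$$
\|D\Psi^{\pm1}-1\|\le e^{\Lambda\Delta t}-1\le\frac1{2d},\qquad \|D^2\Psi^{\pm1}\|\le e^{\Lambda\Delta t}(e^{\Lambda\Delta t}-1)\le1. \tag{A1}
$$

Fix $z'\in\Gamma\cap\Omega_2$, and set

$$
z_*=\Psi^{-1}(z'),\qquad E=D\Psi(z_*),\qquad j=\det E .
$$

Every eigenvalue of $E$ is within $1/(2d)$ of one, so $1/2\le j\le e^{1/2}$.

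**Location of $Y(z')$.** If $z\in Y(z')$, then $|\Psi(z)-z'|\le\sigma+h$. Equations (5) and (A1), with $h=\sigma^2$ and $\sigma\le1/(100d)$, give

$$
|z-z_*|\le\Big(1+\frac1{2d}\Big)(\sigma+h)\le2\sigma,\qquad |z-\varphi^-(z')|\le\Big(1+\frac1{2d}\Big)(\sigma+h)+h\le\Big(1+\frac1d\Big)\sigma. \tag{A2}
$$

Thus $Y(z')\subset\varphi^-(z')+X'$. This cube lies in $\Omega_1$, so testing $z'-\varphi^+(z)\in X$ within it marks exactly $Y(z')$.

**Size of $Y(z')$.** For grid points with $|z-z_*|\le3\sigma$, Taylor's theorem gives

$$
|\varphi^+(z)-z'-E(z-z_*)|\le h+\tfrac92\sigma^2\le6\sigma^2 .
$$

Let $\Pi(\rho)=\{z:|E(z-z_*)|\le\rho\}$, which has volume $(2\rho)^d/j$. For $\rho\le\sigma+7\sigma^2$, this set lies within $3\sigma$ of $z_*$. Hence

$$
\Gamma\cap\Pi(\sigma-6\sigma^2)\subset Y(z')\subset\Pi(\sigma+6\sigma^2).
$$

Centre a cube of side $h$ on each point of $Y(z')$. Since $\|E\|h/2\le\sigma^2$, the union of these cubes contains $\Pi(\sigma-7\sigma^2)$ and is contained in $\Pi(\sigma+7\sigma^2)$. Comparing volumes,

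$$
(1-7\sigma)^d\le\frac{j\,h^d|Y(z')|}{(2\sigma)^d}\le(1+7\sigma)^d .
$$

Counting points along each axis gives

$$
(1-\sigma)^d\le\frac{h^d|X|}{(2\sigma)^d}\le(1+\sigma)^d,\qquad \frac{h^d|X'|}{(2\sigma)^d}\le\Big(1+\frac1d+\sigma\Big)^d .
$$

It follows that

$$
\frac{|Y(z')|}{|X|}=\frac{1+O(d\sigma)}{j},\qquad \frac{|Y(z')|}{|X'|}\ge\frac{0.93}{e^{1/2}e^{1.01}}>\frac19. \tag{A3}
$$

**Error of the circuit.** After spreading, the component whose second register equals $z'$ is

$$
\frac{h^{d/2}}{\sqrt{|X|}}\sum_{z\in Y(z')}\psi(z)|z\rangle .
$$

By Eq. (A2), replacing $\psi(z)$ by $\psi(z_*)$ changes this vector by $O(h^{d/2}\sigma\,\mathrm{Lip}\,\psi)$. By Eq. (A3), the result differs by $O(h^{d/2}d\sigma\sup|\psi|)$ from

$$
h^{d/2}\psi(z_*)\,j^{-1/2}|Y(z')\rangle=h^{d/2}(W_{\Delta t}\psi)(z')\,|Y(z')\rangle .
$$

The erasure maps $|Y(z')\rangle$ to within $\sigma$ of $|0\rangle$. The total error for this $z'$ is therefore $O(h^{d/2}d\sigma\|\psi\|_*)$.

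For $z'\notin\Omega_2$, both the spread state and $W_{\Delta t}\psi$ vanish. Errors for different $z'$ are orthogonal, and $h^d|\Gamma|=\mathcal V$. Summing their squares proves Eq. (8).

**Growth of the Lipschitz norm.** On $\Omega_1$ we have $W_{\Delta t}\psi=\beta\cdot(\psi\circ\Psi^{-1})$, where

$$
\beta(z)=\exp\Big[-\frac12\int_0^{\Delta t}(\nabla\cdot f)(\Phi_{-t}z)\,dt\Big].
$$

Both $|\nabla\cdot f|$ and its Lipschitz constant are at most $d\Lambda$. The maps $\Phi_{-t}$ have Lipschitz constant at most $3/2$. Thus $\beta\le e^{1/8}$ and $\mathrm{Lip}\,\beta\le\frac3{16}e^{1/8}$. Since $W_{\Delta t}\psi$ vanishes outside $\Omega_2$,

$$
\|W_{\Delta t}\psi\|_*\le\tfrac{19}{16}e^{1/8}\sup|\psi|+\tfrac32e^{1/8}\,\mathrm{Lip}\,\psi\le2\|\psi\|_* .
$$

This completes the proof of Lemma 1. ∎

## Appendix B: Phase-Space Truncation and Evaluation of the Flow Map

We prove Corollary 1 for NVT dynamics. The NVE case follows by omitting $\xi$. After adding a constant to $V$, we may assume $0\le V\le2\mathcal N$.

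**Truncation.** Define

$$
\psi=\alpha\cdot\min\{1,\max\{0,G_0+1-G\}\}.
$$

Under $\varrho$, the variables $p_i$ and $\sqrt Q\,\xi$ are standard Gaussians, independent of each other and of $q$. Therefore

$$
\|\alpha-\psi\|_{L^2}^2\le e^{-G_0/2}\big\langle p_1^2e^{G/2}\big\rangle\le e^{-G_0/2}\,e^{\mathcal N}\,2^{(N_f+3)/2}.
$$

This is at most $\delta^2$ for some $G_0=O(\mathcal N+\log(1/\delta))$.

**Confinement.** Equation (1) gives $\dot G=-N_f\xi$, and $|\xi|\le\sqrt{2G/Q}$. Trajectories from the support of $\psi$ therefore satisfy

$$
\sqrt{G(t)}\le\sqrt{G_0+1}+\frac{N_f\tau}{\sqrt{2Q}}\qquad(0\le t\le\tau).
$$

Since $|p_i|\le\sqrt{2G}$ as well, they remain in $\Omega_3$ for an $R$ of the stated size. Differentiating Eq. (1) gives $\Lambda\le\mathrm{poly}(\mathcal N)R^2$.

The normalization integral of $e^{-G}$ is at least $e^{-2\mathcal N}Q^{-1/2}$. It follows that $\|\alpha\|_*$ and $\|\psi\|_*$ on $\Omega$ are at most $\exp O(\mathcal N+\log R)$.

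**Grid sums.** Every Lipschitz function $F$ on $\Omega$ satisfies

$$
\Big|h^d\sum_{z\in\Gamma}F(z)-\int_\Omega F\Big|\le\mathcal Vh\,\mathrm{Lip}\,F. \tag{B1}
$$

Apply this to $(\alpha-\psi)^2$, $\psi^2$ and $(W_{t'}\psi)(W_t\psi)$. By Lemma 1, the last function has Lipschitz constant at most $4^m\|\psi\|_*^2$. The stated $n$ makes all three errors at most $\delta^2$.

The first two estimates show that $A|0\rangle$ is within $O(\delta)$ of $|\psi\rangle_h$. Theorem 1 and the third estimate then give

$$
\langle0|A^\dagger\mathcal U'^\dagger\mathcal UA|0\rangle=\langle W_{t'}\psi|W_t\psi\rangle+O(\delta)=c(t-t')+O(\delta).
$$

Rescaling $\delta$ by a constant proves Eq. (10).

**Cost of the flow map.** Introduce $w_{\mathbf k}=e^{i\mathbf k\cdot q}$, which obeys $\dot w_{\mathbf k}=i(\mathbf k\cdot p)w_{\mathbf k}$. The variables $y=(p,\xi,(w_{\mathbf k}))$ satisfy a closed polynomial system of degree two. In each equation, the absolute values of the coefficients sum to at most some $\Lambda_0=\mathrm{poly}(\mathcal N)$. Enlarge $\Lambda$ if necessary so that $\Lambda\ge\Lambda_0R$.

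For complex initial data with $|y(0)|\le2R$, the Taylor series of each component is majorized by the solution of

$$
\dot{\bar y}=\Lambda_0\bar y^2,\qquad \bar y(0)=2R .
$$

Its term of order $i$ at time $\pm\Delta t$ is thus at most $2R(2R\Lambda_0\Delta t)^i\le2R\,2^{-i}$. Truncation at order $n+O(1)$ gives an error below $h/8$. The increment of $q$ follows by integrating the series for $p$.

The truncated series is bounded by $4R$ on this complex domain. Cauchy's estimate then shows that rational approximations to the initial data with $\mathrm{poly}(\mathcal N,n)$ bits change the result by less than $h/8$. Such approximations can be computed in polynomial time, and $\Delta t$ is approximated in the same way.

The Taylor coefficients obey a convolution recurrence, which takes $\mathrm{poly}(\mathcal N,n)$ arithmetic operations. The coefficient of order $i$, multiplied by $i!$, is an integer polynomial of degree $O(i)$ in the initial data and the equation coefficients. Exact rational arithmetic therefore involves only polynomially many bits.

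Rounding the result to $\Gamma$ adds at most $h/2$. Thus Eq. (5) holds with $\mathcal C=\mathrm{poly}(\mathcal N,n)$, which completes the proof of Corollary 1. ∎

## References

[1] M. E. Tuckerman, *Statistical Mechanics: Theory and Molecular Simulation* (Oxford University Press, 2010).

[2] B. J. Alder and T. E. Wainwright, Phys. Rev. A **1**, 18 (1970).

[3] B. O. Koopman, Proc. Natl. Acad. Sci. USA **17**, 315 (1931).

[4] I. Joseph, Phys. Rev. Research **2**, 043102 (2020).

[5] S. Simon, R. Santagati, M. Degroote, N. Moll, M. Streif, and N. Wiebe, PRX Quantum **5**, 010343 (2024).

[6] M. Watanabe, H. Nishi, T. Kosugi, S. Hidaka, R. Sakurai, and Y. Matsushita, *Koopman–von Neumann Molecular Dynamics for Green–Kubo Transport Coefficients*, arXiv:2605.30142.

[7] M. Watanabe *et al.*, *End-to-End Molecular Dynamics with a Langevin Thermostat on Quantum Circuits*, arXiv:2605.30143.

[8] D. Layden, R. Sweke, V. Havlíček, A. Chowdhury, and K. Neklyudov, arXiv:2510.08462.

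[9] Y. Liu, Y. Tang, M. Xu, and Q.-X. Xie, arXiv:2611.06821.

[10] A. Kitaev and W. A. Webb, arXiv:0801.0342.

[11] S. Aaronson and A. Ambainis, Theory Comput. **1**, 47 (2005).

[12] A. Ambainis, arXiv:1010.4458.

[13] S. Chakraborty, A. Gilyén, and S. Jeffery, arXiv:1804.01973.

[14] A. Ambainis, M. Kokainis, and J. Vihrovs, arXiv:2302.06749.

[15] G. H. Low and Y. Su, arXiv:2410.18178.

[16] D. N. Politis and J. P. Romano, J. Time Ser. Anal. **16**, 67 (1995).

[17] A. Montanaro, Proc. R. Soc. A **471**, 20150301 (2015).

[18] R. Kothari and R. O'Donnell, *Mean estimation when you have the source code; or, quantum Monte Carlo methods*, in Proc. SODA (2023).

[19] W. G. Hoover, Phys. Rev. A **31**, 1695 (1985).

[20] C. H. Bennett, IBM J. Res. Dev. **17**, 525 (1973).

[21] A. Gilyén, Y. Su, G. H. Low, and N. Wiebe, arXiv:1806.01838.

[22] G. Brassard, P. Høyer, M. Mosca, and A. Tapp, Contemp. Math. **305**, 53 (2002).

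[23] A. Ambainis, J. Comput. Syst. Sci. **64**, 750 (2002).

[24] C. H. Bennett, E. Bernstein, G. Brassard, and U. Vazirani, SIAM J. Comput. **26**, 1510 (1997).
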